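# The ramification threshold for good reduction of $p$-solvable Galois covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a $p$-adic field with algebraically closed residue field, and let $G$ be a finite $p$-solvable group. We determine exactly how small the absolute ramification index of $K$ must be for all Galois covers over $K$, whose group is a subquotient of $G$, to have potentially good reduction. The threshold is read off from the digits in base $p$ of certain fractions attached to $G$. We also show that the criterion of Raynaud and Obus fails for non-cyclic Sylow subgroups. It fails for every odd $p$, already for three-point covers over an absolutely unramified field.

## 0. Introduction

Let $R$ be a complete discrete valuation ring with fraction field $K$ of characteristic $0$ and algebraically closed residue field $k$ of characteristic $p$. Put $e=v_K(p)$. Consider a Galois cover with group $G$, defined over $K$, of a marked curve which has good reduction. If $p$ divides $|G|$, the cover may become inseparable in reduction and acquire vanishing cycles. In degree $p$ these are computed by Saïdi's formula [Sa, 2.4]. We ask when the field $K$ alone rules them out.

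Let $m_G$ be the largest order of $N_G(C)/Z_G(C)$, for $C\subset G$ a subgroup of order $p$. A three-point cover has potentially good reduction if
$$e<(p-1)/m_G, \tag{$*$}$$
provided that a Sylow $p$-subgroup of $G$ has order $p$ (Raynaud [Ra-2]) or is cyclic (Obus [Ob]). For solvable groups, Ihara [Ih] proved good reduction when $e<p-1$ and the cover has a completely split rational fibre.

Beyond cyclic Sylow subgroups a different invariant is needed. Let $m\ge1$ be prime to $p$, let $f$ be the order of $p$ modulo $m$, and put $q=p^f$. For $1\le j\le m$ with $j$ prime to $m$, write
$$j\,\frac{q-1}{m}=\sum_{i=0}^{f-1}a_i(j)\,p^i,\qquad 0\le a_i(j)\le p-1 .$$
The $a_i(j)$ are the digits of the periodic expansion of $j/m$ in base $p$. Set
$$\varepsilon_p(m):=\min_j\ \max_i\ a_i(j),\qquad A_m:=\mathbb F_q\rtimes\mu_m .$$
Thus $A_1=\mathbb Z/p\mathbb Z$ and $\varepsilon_p(1)=p-1$. Let $\varepsilon_p(G)$ be the minimum of $\varepsilon_p(m)$ over the $m$ for which $A_m$ is a subquotient of $G$. It is $\infty$ if $p\nmid|G|$.

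**Theorem (3.3).** *Let $G$ be a finite $p$-solvable group. The following are equivalent.*

*a) $e<\varepsilon_p(G)$.*

*b) For every subquotient $H$ of $G$, every $H$-cover over $K$ of a marked curve with good reduction has potentially good reduction.*

There is no condition on the genus, the number of branch points or the ramification indices. The threshold can be much smaller than the bound $(*)$, even for three-point covers.

**Theorem (3.5).** *Let $p$ be odd, $m=(p^p-1)/(p-1)$ and $G=A_m$. Then $m_G=1$. Nevertheless there is a $G$-cover of $\mathbb P^1$ over $\operatorname{Frac}W(k)$, branched at $0,1,\infty$ with indices prime to $p$, which does not have potentially good reduction.*

To prove the criterion we look at the first layer of the cover which degenerates. If this layer is abelian, Galois acts on it through the centre of the group of the preceding layer, hence by scalars (2.1). Raynaud's theory of finite flat group schemes then restricts the possible scalars. Conversely, each permitted scalar gives a finite flat model of an inner form of the group, and torsors under this model give covers with bad reduction.

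We do not settle the question for arbitrary finite groups. When the first degenerate layer is non-abelian we prove nothing new.

## I. Specialisation and finite flat group schemes

**1.1.** Let $\pi$ be a uniformiser of $R$, and let $G_K=\operatorname{Gal}(\bar K/K)$. A *marked curve* is a smooth proper $R$-curve $\mathcal X$ with geometrically connected fibres, together with a possibly empty union $\mathcal D$ of disjoint sections. Put $\mathcal U=\mathcal X-\mathcal D$.

A *$G$-cover over $K$* is a finite Galois morphism $Y\to\mathcal X_K$ with group $G$, étale above $\mathcal U_K$, where $Y$ is a smooth geometrically connected $K$-curve. It has *good reduction* if the normalisation of $\mathcal U$ in $K(Y)$ is étale over $\mathcal U$. It has *potentially good reduction* if this holds after a finite extension of $K$, and *bad reduction* otherwise.

**1.2.** Put $\Pi=\pi_1(\mathcal U_K)$, $\Delta=\pi_1(\mathcal U_{\bar K})$ and $\Delta_k=\pi_1(\mathcal U)$. We recall the following from [SGA1, XIII].

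The group $\Delta_k$ is the tame fundamental group of $\mathcal U_k$. It does not change under finite extensions of $R$, and $\Delta\to\Delta_k$ is surjective. If a cover has good reduction, then the normalisation of $\mathcal X$ in it is smooth over $R$, and its points above $\mathcal D_K$ are $K$-rational.

Let $\mathcal N$ and $\Pi_0$ be the kernels of $\Delta\to\Delta_k$ and $\Pi\to\Delta_k$. Then $\Pi_0\cap\Delta=\mathcal N$ and $\Pi_0\Delta=\Pi$. Hence
$$\Pi/\mathcal N=\Delta_k\times G_K,\qquad \Pi_0/\mathcal N=G_K. \tag{1}$$

A $G$-cover corresponds to a homomorphism $\rho:\Pi\to G$ with $\rho(\Delta)=G$. We attach to it the normal subgroup $M:=\rho(\mathcal N)$ of $G$.

**1.3. Lemma.** *a) The cover has potentially good reduction if and only if $M=1$.*

*b) If $N\subset M$ is normal in $G$ and $M/N$ has order prime to $p$, then $N=M$.*

**Proof.** a) The group $M$ does not change when $K$ is extended, and it is trivial in the case of good reduction. Conversely, if $M=1$ then $\rho$ factors through $\Delta_k\times G_K$. After a finite extension of $K$ it is trivial on the second factor.

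b) We may assume $N=1$. By a), after extending $K$ the cover $Y/M$ has good reduction. The inertia groups of $Y$ above the generic point of $\mathcal U_k$ then lie in $M$, so they are tame. By Abhyankar's lemma they become trivial after a further extension of $K$. By purity the cover now has good reduction, so $M=1$. ∎

**1.4.** For $q=p^f$, let $\theta_q:G_K\to\mathbb F_q^\times$ be the surjective character given by the action on $\pi^{1/(q-1)}$. A simple $\mathbb F_p[G_K]$-module is a line over some $\mathbb F_q$, on which $G_K$ acts by a power of $\theta_q$. If this character has order $m$, then $\mathbb F_q=\mathbb F_p(\mu_m)$. We call $m$ the *level* of the module.

We use four results of Raynaud [Ra].

**(R1)** ([Ra, 1.4.1, 1.5.1]) Let $b_i$, for $i\in\mathbb Z/f\mathbb Z$, be integers with $0\le b_i\le e$. The equations $X_i^p=\pi^{b_i}X_{i+1}$ define a finite flat $R$-scheme in $\mathbb F_q$-vector spaces of rank $q$. An element $\lambda\in\mathbb F_q^\times$ multiplies $X_i$ by the Teichmüller lift of $\lambda^{p^i}$.

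**(R2)** ([Ra, 3.4.3, 3.4.4]) If a simple $\mathbb F_p[G_K]$-module with $q$ elements is the generic fibre of a finite flat group scheme, then its character is $\theta_q^a$, where $a=\sum_{i<f}a_ip^i$ and $0\le a_i\le e$.

**(R3)** ([Ra, 3.3.3]) If $e<p-1$, a commutative finite flat $R$-group scheme killed by $p$ is determined by its generic fibre.

**(R4)** ([Ra, 4.2.1]) For a $p$-divisible group of dimension $d$ over $R$, the group $G_K$ acts on the determinant of the Tate module by the $d$-th power of the cyclotomic character.

**1.5. Lemma.** *Let $m$ be prime to $p$, and let $\mathbb F_q=\mathbb F_p(\mu_m)$.*

*a) If a simple module of level $m$ is the generic fibre of a connected finite flat $R$-group scheme, then $\varepsilon_p(m)\le e$.*

*b) If $\varepsilon_p(m)\le e$, there is a connected finite flat $R$-scheme $\mathcal L$ in $\mathbb F_q$-vector spaces, of rank $q$, such that $G_K$ acts on $\mathcal L(\bar K)$ by a character of order $m$.*

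**Proof.** a) Since $\varepsilon_p(m)\le p-1$, we may assume $e<p-1$. By (R3) the only finite flat model of the trivial module $\mathbb F_p$ is the constant one, which is not connected. Hence $m>1$.

Write the character as $\theta_q^a$, as in (R2). The $a_i$ are at most $p-2$, so they are the digits of $a$, and $0<a<q-1$. Since $\theta_q^a$ has order $m$, we have $a=j(q-1)/m$ with $j$ prime to $m$. Therefore $\varepsilon_p(m)\le\max a_i\le e$.

b) Choose $j$ such that all digits of $a=j(q-1)/m$ are at most $e$, and write
$$a=b_0p^{f-1}+b_1p^{f-2}+\dots+b_{f-1}.$$
Let $\mathcal L$ be given by (R1). Its non-zero geometric points satisfy $X_0^{q-1}=\pi^a$. So $G_K$ acts by $\theta_q^a$, which has order $m$. As $a>0$, some $b_i$ is positive. All the coordinates are then nilpotent modulo $\pi$, so $\mathcal L$ is connected. ∎

**1.6. Twisting.** Let $c:G_K\to G$ be a continuous homomorphism, and let $P_c$ be the corresponding $G$-torsor over $K$. Its automorphism group scheme $G_c$ is the group $G$, with $\sigma\in G_K$ acting as conjugation by $c(\sigma)$.

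If $T$ is a $G_c$-torsor over $\mathcal U_K$, then $T\times^{G_c}P_c$ is a torsor under the constant group $G$. The two torsors become isomorphic over the field cut out by $c$. So every geometrically connected $G_c$-torsor over $\mathcal U_K$ gives a $G$-cover over $K$ with the same geometric fibre.

## II. The first layer which degenerates

The next result holds for every finite group.

**2.1. Theorem.** *Let $Y\to\mathcal X_K$ be a $G$-cover over $K$ with bad reduction, and let $M$ be as in 1.2. Let $V=M/N$ be a chief factor of $G$ which is abelian or of order prime to $p$. Then $V$ is an elementary abelian $p$-group. Moreover some element of the centre of $G/M$ acts on $V$ with an order $m$ which is prime to $p$ and satisfies $\varepsilon_p(m)\le e$.*

**Proof.** Replacing $Y$ by $Y/N$, we may assume that $V=M$ is a minimal normal subgroup of $G$. By 1.3 b) its order is divisible by $p$, so it is an elementary abelian $p$-group. It is a simple module over $H:=G/V$, and $E:=\operatorname{End}_H(V)$ is a finite field.

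The composite $\Pi\to G\to H$ kills $\mathcal N$. By (1) it is given by two homomorphisms with commuting images,
$$\rho_k:\Delta_k\to H,\qquad c:G_K\to H .$$
Since $\rho_k$ is surjective, $c$ takes values in the centre of $H$. This centre acts on $V$ through $E^\times$, so we obtain a character $\chi:G_K\to E^\times$. Let $m$ be its order. The image of $\chi$ is cyclic, so some central element of $H$ acts on $V$ with order $m$.

We regard $V$ as a $G_K$-module through $\chi$. All its simple subquotients have level $m$. By 1.5 a), it suffices to show that one of them has a connected finite flat model.

Let $Z\to\mathcal X_K$ be the $H$-cover defined by $\Pi\to\Delta_k\xrightarrow{\rho_k}H$. It has good reduction over $K$ itself, and $Z_{\bar K}\simeq(Y/V)_{\bar K}$. Let $\mathcal Z$ be its smooth model, and let $Z^\circ\subset Z$ be the preimage of $\mathcal U_K$. The map $\rho$ induces a surjection
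$$r:\pi_1(Z^\circ_{\bar K})^{\rm ab}\longrightarrow V .$$
An element of $G_K$ acts on the source as conjugation by any of its lifts to $\pi_1(Z^\circ)$. The group $\pi_1(Z^\circ)$ contains $\Pi_0$, so we may choose the lift in $\Pi_0$. Its image under $\rho$ acts on $V$ through $\chi$. Hence $r$ is $G_K$-equivariant. We distinguish two cases.

*Case 1: $Y_{\bar K}\to Z_{\bar K}$ is ramified.* A branch point is $K$-rational by 1.2. Its inertia group gives a non-zero equivariant map $\hat{\mathbb Z}(1)\to V$. Thus $V$ contains the generic fibre of the connected group scheme $\mu_p$.

*Case 2: $Y_{\bar K}\to Z_{\bar K}$ is étale.* Let $\mathcal J$ be the Jacobian of $\mathcal Z$, which is an abelian scheme over $R$. Then $r$ factors through
$$\pi_1(Z_{\bar K})^{\rm ab}/p=\mathcal J[p](\bar K).$$
Specialisation to $\pi_1(\mathcal Z_k)^{\rm ab}/p$ is the reduction map $\mathcal J[p](\bar K)\to\mathcal J[p](k)$. Its kernel is $\mathcal J[p]^0(\bar K)$, and this kernel contains the image of $\mathcal N$. Since $\rho(\mathcal N)=V$, the map $\mathcal J[p]^0(\bar K)\to V$ is surjective.

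Let $W$ be a simple quotient of $V$. Dividing $\mathcal J[p]^0$ by the schematic closure of the kernel of $\mathcal J[p]^0(\bar K)\to W$ gives a connected finite flat model of $W$. ∎

**2.2. Corollary.** *Let $L$ be a $p$-solvable normal subgroup of a finite group $G$, and assume $e<\varepsilon_p(G)$. Let $Y$ be a $G$-cover over $K$. If $Y/L$ has potentially good reduction, then so has $Y$.*

**Proof.** By 1.3 a) we have $M\subset L$. Suppose $M\ne1$, and choose a chief factor $V=M/N$ of $G$. As $L$ is $p$-solvable, 2.1 applies. It gives an element $z\in G/N$ which acts on $V$ as a scalar of order $m$, with $\varepsilon_p(m)\le e$. The $p$-part of $z$ acts trivially, so we may assume that $z$ has order prime to $p$.

Let $V_0\subset V$ be a line over the field $\mathbb F_p(\mu_m)$ generated by this scalar. Then
$$(V_0\rtimes\langle z\rangle)/\langle z^m\rangle\simeq A_m .$$
Hence $\varepsilon_p(G)\le e$, a contradiction. ∎

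We can combine this with the main theorem of [Ob]. That theorem says that a three-point cover whose group has cyclic Sylow $p$-subgroups has potentially good reduction under $(*)$. Its conclusion is that the stable model, with the ramification points marked, is smooth. The group acts faithfully on the special fibre of this model, so by purity the reduction is potentially good in the sense of 1.1.

**2.3. Corollary.** *Assume that $G$ has a $p$-solvable normal subgroup $L$ such that $G/L$ has cyclic Sylow $p$-subgroups. If $e<\varepsilon_p(G)$, then every $G$-cover of $(\mathbb P^1,\{0,1,\infty\})$ over $K$ has potentially good reduction.*

**Proof.** If $G$ is $p$-solvable, apply 2.2 with $L=G$. Otherwise $Y/L$ is branched at all three points, and $p$ divides $|G/L|$. Put $m=m_{G/L}$. It divides $p-1$, and $A_m$ is a subquotient of $G/L$. So $e<\varepsilon_p(m)=(p-1)/m$. By [Ob] the cover $Y/L$ has potentially good reduction, and we conclude by 2.2. ∎

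## III. Covers with bad reduction

We begin with the Godeaux–Serre construction [Se], in the form for group schemes used in [Ra-3] and [BMS, §2]. We include the proof because we need the statement on global functions.

**3.1. Proposition.** *Let $\mathcal G$ be a finite flat $R$-group scheme of rank $n\ge2$. There is a smooth proper $R$-curve $\mathcal X$ with geometrically connected fibres, and a $\mathcal G$-torsor $\mathcal T\to\mathcal X$, such that*
$$H^0(\mathcal T_{\bar K},\mathcal O)=\bar K,\qquad H^0(\mathcal T_k,\mathcal O)=k .$$

**Proof.** Let $A=\mathcal O(\mathcal G)$ be the regular representation, and let $P\simeq\mathbb P^d_R$ be the space of lines in $A^{n+1}$. Let $P^\circ$ be the open subset where the $n+1$ components generate $A$ as a module. It is stable under $\mathcal G$. Its complement consists of the $n\times(n+1)$ matrices of rank less than $n$, so it has codimension $2$ in each fibre.

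Let $S$ be an $R$-scheme. If $g\in\mathcal G(S)$ fixes a point of $P^\circ(S)$, then $g$ acts on $A_S$ as a scalar. It fixes $1\in A_S$, so $g=1$. Thus the action on $P^\circ$ is free.

The quotient $Q=P/\mathcal G$ is projective over $R$, and $P\to Q$ is finite. The set $P^\circ$ is the preimage of an open subset $Q^\circ$, and $P^\circ\to Q^\circ$ is a $\mathcal G$-torsor [SGA3, V, 4.1]. Since $P^\circ$ is smooth over $R$, so is $Q^\circ$.

Fix a projective embedding of $Q$. By Bertini's theorem, the intersection of $d-1$ general hyperplanes over $k$ misses $(Q-Q^\circ)_k$ and meets $Q^\circ_k$ transversally in a curve. Lift these hyperplanes to $R$. They cut out a smooth proper $R$-curve $\mathcal X\subset Q^\circ$.

Let $\mathcal T$ be the preimage of $\mathcal X$ in $P$. Its geometric fibres are curves in $\mathbb P^d$ defined by $d-1$ forms. They are complete intersections, so their global functions are constant. In particular they are connected, and so are the geometric fibres of $\mathcal X$. ∎

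**3.2. Theorem.** *Let $G=V\rtimes H$, where $H$ is a finite group and $V$ is a simple $\mathbb F_p[H]$-module. Let $z$ be a central element of $H$ which acts on $V$ with order $m$. If $\varepsilon_p(m)\le e$, there is a $G$-cover over $K$ with $\mathcal D=\emptyset$ and with bad reduction.*

**Proof.** The element $z$ acts as a scalar in the field $\operatorname{End}_H(V)$, and we may assume that its order is prime to $p$. This scalar generates a subfield $\mathbb F_q=\mathbb F_p(\mu_m)$, and $H$ acts $\mathbb F_q$-linearly on $V$.

Let $\mathcal L$ be as in 1.5 b), with character $\chi:G_K\to\mu_m$. Put
$$\mathcal V=\mathcal L\otimes_{\mathbb F_q}V,\qquad \mathcal G=\mathcal V\rtimes H .$$
The scheme $\mathcal V$ is a power of $\mathcal L$, so it is connected. The tame quotient of $G_K$ is free procyclic of order prime to $p$, so $\chi$ lifts to a homomorphism $c:G_K\to\langle z\rangle$. An element $\sigma\in G_K$ acts on $\mathcal G(\bar K)\simeq V\rtimes H$ by $(v,h)\mapsto(\chi(\sigma)v,h)$. This is conjugation by $c(\sigma)$, so $\mathcal G_K=G_c$.

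Let $\mathcal T\to\mathcal X$ be given by 3.1. Its generic fibre is geometrically connected, and 1.6 turns it into a $G$-cover $Y$ over $K$.

Suppose that $Y$ has potentially good reduction. After extending $K$ we may assume that $c=1$, and that $Y=\mathcal T_K$ extends to an étale $G$-torsor $\mathcal Y\to\mathcal X$. Since $\mathcal G$ is finite over $R$, the identification $G=\mathcal G_K$ extends to a homomorphism $\varphi:G\to\mathcal G$. Since $\mathcal Y$ is normal and $\mathcal T$ is finite over $\mathcal X$, the identification $Y=\mathcal T_K$ extends to a $\varphi$-equivariant morphism $\mathcal Y\to\mathcal T$. Hence
$$\mathcal T\simeq\mathcal Y\times^G\mathcal G .$$

On the special fibre, $\varphi$ takes values in $\mathcal G(k)=H$. So the faithfully flat map
$$\mathcal Y_k\times\mathcal G_k\longrightarrow H\backslash\mathcal G_k,\qquad (y,g)\mapsto Hg,$$
factors through $\mathcal T_k$. Thus $H^0(\mathcal T_k,\mathcal O)$ contains the ring of $H\backslash\mathcal G_k$, which has dimension $|V|>1$. This contradicts 3.1. ∎

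**3.3. Theorem.** *Let $G$ be a finite $p$-solvable group. The following are equivalent.*

*a) $e<\varepsilon_p(G)$.*

*b) For every subquotient $H$ of $G$, every $H$-cover over $K$ has potentially good reduction.*

**Proof.** A subquotient $H$ is $p$-solvable and satisfies $\varepsilon_p(H)\ge\varepsilon_p(G)$. So a) implies b), by 2.2 with $L=H$. If a) fails, then $G$ has a subquotient $A_m$ with $\varepsilon_p(m)\le e$. By 3.2 there is an $A_m$-cover over $K$ with bad reduction. ∎

For the following groups we obtain the exact threshold without passing to subquotients.

**3.4. Corollary.** *Let $G=V\rtimes H$, with $p\nmid|H|$ and $V$ a simple $\mathbb F_p[H]$-module. Let $n$ be the order of the image of the centre of $H$ in $\operatorname{Aut}(V)$. All $G$-covers over $K$ have potentially good reduction if and only if $e<\varepsilon_p(m)$ for every divisor $m$ of $n$.*

**Proof.** The condition is necessary by 3.2. If a $G$-cover has bad reduction, then $M\subset V$ by 1.3 b), so $M=V$. Now apply 2.1. ∎

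The curves produced by 3.1 have large genus in general. The next construction needs only three points on the projective line.

**3.5. Theorem.** *Let $p$ be odd, $R=W(k)$, $q=p^p$, $m=(q-1)/(p-1)$ and $G=A_m=\mathbb F_q\rtimes\mu_m$. Then $m_G=1$, and $G$ has $p-1$ conjugacy classes of elements of order $p$. There is a $G$-cover $Y\to\mathbb P^1_K$, branched at $0,1,\infty$ with index $m$, such that $Y$ has no smooth proper model over any finite extension of $R$.*

**Proof.** We have $m=1+p+\dots+p^{p-1}\equiv1\pmod{p-1}$. So $m$ is prime to $p-1$, and in particular it is odd. The order of $p$ modulo $m$ is $p$.

The elements of order $p$ in $G$ are the non-zero elements of $\mathbb F_q$. They form $(q-1)/m=p-1$ conjugacy classes. Since $\mu_m\cap\mathbb F_p^\times=1$, every subgroup of order $p$ has normaliser $\mathbb F_q$. Hence $m_G=1$.

Let $\mathcal C$ be the smooth proper $R$-curve with affine equation
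$$y^m=x(1-x),\quad\text{that is,}\quad w^2=1-4y^m\ \text{ with } w=2x-1 .$$
The function $x$ makes it a $\mu_m$-cover of $\mathbb P^1$, totally ramified at $0,1,\infty$. The forms
$$y^{j-1}\,dy/w,\qquad 1\le j\le (m-1)/2,$$
are a basis of the regular differentials, and $\zeta\in\mu_m$ multiplies the $j$-th one by $\zeta^j$. Consequently each non-trivial character of $\mu_m$ occurs exactly once in $H^1(\mathcal C_{\bar K})$.

Let $\mathcal J$ be the Jacobian of $\mathcal C$. The group ring $\mathbb Z_p[\mu_m]$ is a product indexed by the orbits of multiplication by $p$ on $\mathbb Z/m\mathbb Z$. Let $\mathcal P$ be the direct factor of $\mathcal J[p^\infty]$ which belongs to the orbit $\{1,p,\dots,p^{p-1}\}$. Its Tate module is free of rank one over $W(\mathbb F_q)$. Since
$$p^{p-2}\le (m-1)/2<p^{p-1},$$
exactly $p-1$ of the above forms belong to this orbit. So $\dim\mathcal P=p-1$. The connected part of $\mathcal P$ is non-zero and stable under $W(\mathbb F_q)$, so it is all of $\mathcal P$.

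Put $\mathcal V=\mathcal P[p]$. Then $\mathcal V(\bar K)$ is an $\mathbb F_q$-line, on which $G_K$ acts by a character $\chi$. Its determinant over $\mathbb F_p$ is $N_{\mathbb F_q/\mathbb F_p}\circ\chi=\chi^m$. By (R4) this is the $(p-1)$-st power of the cyclotomic character modulo $p$, which is trivial. Hence $\chi$ takes values in $\mu_m$, and
$$\mathcal V_K\rtimes\mu_m=G_\chi .$$

Write $\mathcal J[p]=\mathcal V\oplus\mathcal V'$, with $\mathcal V'$ stable under $\mu_m$. Multiplication by $p$ induces a $\mu_m$-equivariant isogeny $\mathcal J/\mathcal V'\to\mathcal J$ with kernel $\mathcal V$. The Abel–Jacobi map based at the point above $\infty$ is also equivariant. Pulling the isogeny back along it gives a $\mu_m$-equivariant $\mathcal V_K$-torsor $T\to\mathcal C_K$. Its geometric monodromy is the projection
$$\pi_1(\mathcal C_{\bar K})^{\rm ab}/p=\mathcal J[p](\bar K)\longrightarrow\mathcal V(\bar K). \tag{2}$$
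So $T$ is geometrically connected. Above $\mathbb P^1_K-\{0,1,\infty\}$ it is a $G_\chi$-torsor. By 1.6 it gives a $G$-cover $Y\to\mathbb P^1_K$ with $Y_{\bar K}\simeq T_{\bar K}$ and with the stated branching.

Suppose that $Y$ has a smooth proper model $\mathcal Y$ over a finite extension $R'$ of $R$. Both $Y$ and $\mathcal C$ have genus at least $2$. So $G$ acts on $\mathcal Y$, the action on $\mathcal Y_k$ is faithful, and the smooth curve $\mathcal Y/\mathbb F_q$ is $\mathcal C_{R'}$. The morphism $\mathcal Y\to\mathcal C_{R'}$ is étale on the generic fibre and at the generic point of the special fibre. By purity it is étale. Then (2) factors through $\mathcal J[p](k)$, which is impossible because $\mathcal V$ is connected and non-zero. ∎

**3.6. Examples.**

1) For $p=3$, the group in 3.5 is $\mathbb F_{27}\rtimes\mu_{13}$, of order $351$, and $Y$ has genus $136$. Here $2/13=0.\overline{011}$ in base $3$, so $\varepsilon_3(13)=1$.

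2) If $m$ divides $p-1$, then $\varepsilon_p(m)=(p-1)/m$. For $G=\mathbb F_p\rtimes\mu_m$ we recover $(*)$.

3) Let $m>1$, and suppose that $-1$ is a power of $p$ modulo $m$. Multiplying $j$ by $p$ permutes the digits $a_i(j)$, while replacing $j$ by $m-j$ replaces each digit $a$ by $p-1-a$. Hence $\varepsilon_p(m)\ge(p-1)/2$. For odd $p$, Corollary 3.4 shows that all covers with group $\mathbb F_{p^2}\rtimes\mu_{p+1}$ have potentially good reduction exactly when $e<(p-1)/2$.

4) Let $p\ge5$, and let $S_3$ act irreducibly on $\mathbb F_p^2$. For $G=\mathbb F_p^2\rtimes S_3$ we have $m_G\ge2$. The centre of $S_3$ is trivial, so by 3.4 all $G$-covers have potentially good reduction exactly when $e<p-1$. Together with 3.5, this shows that the true threshold can lie on either side of $(p-1)/m_G$.

**3.7. Remark.** The use of finite flat group schemes to control the reduction of covers goes back to Raynaud [Ra-1], [Ra-2]. The closest earlier result for solvable groups is Ihara's [Ih], which assumes a split fibre. Without that assumption one meets the central character $c$ of 2.1, and 3.2 and 3.5 show that it does cause bad reduction when $e<p-1$. For a non-abelian layer, the Jacobian of the preceding layer no longer controls the cover. The results of [Ra-2], [We] and [Ob] in that case rest on auxiliary covers and on the cyclicity of the Sylow subgroup.
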